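\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pOmega}{\partial\Omega}
\newcommand{\cOmega}{\overline{\Omega}}
\newcommand{\dL}{\,\mathrm{d}\mathcal L^d}
\newcommand{\dH}{\,\mathrm{d}\mathcal H^{d-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\essinf}{ess\,inf}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{A short convergence proof for a minimizing movement scheme for contact-angle mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

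\begin{document}
\maketitle

\begin{abstract}
Eto and Jang recently proved that the capillary Chambolle-type scheme converges to the level-set mean curvature flow with prescribed contact angle, in every smooth bounded domain and for every nondegenerate Lipschitz contact angle. Their argument rests on a Bernstein-type gradient estimate and on translating-soliton barriers. We give a short proof of the full theorem which needs neither, and which uses no regularity theory for the minimizers. A local comparison lemma, obtained by one integration by parts, is applied to the unit normal field of a test function and to a radial field. This yields the equation, the boundary condition and the initial condition for the relaxed limits.
\end{abstract}

\noindent\textbf{MSC codes.} 35D40, 53E10, 35K93

\section{Introduction}

\subsection{Brief background}

Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain with outer unit normal $\nu_\Omega$, and let $\beta:\pOmega\to(-1,1)$. We are concerned with hypersurfaces that move in $\Omega$ by mean curvature and meet $\pOmega$ at the angle $\arccos(-\beta)$. Asking that all level sets of a function $u$ move in this way leads to
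\begin{equation}\label{eq:level-set}
\begin{cases}
u_t=|\nabla u|\dv\bigl(\nabla u/|\nabla u|\bigr)&\text{in }\Omega\times(0,T),\\
\nabla u\cdot\nu_\Omega+\beta|\nabla u|=0&\text{on }\pOmega\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\cOmega,
\end{cases}
\end{equation}
where $0<T\le\infty$.

Eto and Giga \cite{EG24,EG25} adapted Chambolle's scheme \cite{Cha04} to this problem. Fix a time step $h>0$ and a coefficient $\alpha\in C(\pOmega)$ with $\|\alpha\|_\infty<1$. Writing $\gamma$ for the trace operator, consider the capillary functional
\[
C_\alpha(w):=|Dw|(\Omega)+\int_{\pOmega}\alpha\,\gamma w\dH
\]
and, for $g\in L^2(\Omega)$, the problem
\begin{equation}\label{eq:mms}
w=\argmin_{v\in L^2(\Omega)\cap BV(\Omega)}\Bigl\{C_\alpha(v)+\frac1{2h}\int_\Omega(v-g)^2\dL\Bigr\}.
\end{equation}
It has exactly one solution; see \cite{EG24}, and \cite{Mod87} for the lower semicontinuity of $C_\alpha$. We call the solution $w_E^\alpha$ when $g$ is the geodesic signed distance $d_{\Omega,E}$ to a set $E\subset\cOmega$. The scheme acts on sets and on bounded functions by
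\begin{align}
T_{h,\alpha}(E)&:=\{x\in\cOmega\mid w_E^\alpha(x)\le0\},\label{eq:def-T}\\
S_{h,\alpha}u(x)&:=\sup\{\lambda\in\R\mid x\in T_{h,\alpha}(\{u\ge\lambda\})\},\label{eq:def-S}
\end{align}
with $T_{h,\alpha}(\emptyset)=\emptyset$ and $T_{h,\alpha}(\cOmega)=\cOmega$.

Formula \eqref{eq:def-T} involves pointwise values of a $BV$ function. For $x\in\cOmega$, define the essential envelopes
\[
w_*(x):=\lim_{r\downarrow0}\,\essinf_{B_r(x)\cap\Omega}w,\qquad w^*:=-(-w)_*.
\]
In \eqref{eq:def-T} we allow \emph{any} representative with $w_*\le w\le w^*$ on $\cOmega$. One always exists, for instance the upper limit of the averages of $w$ over $B_r(x)\cap\Omega$. A continuous representative, as used in \cite{EG25,EJ26}, obviously qualifies.

\subsection{The previous results}

Convergence of the scheme was first shown by Eto and Giga \cite{EG25}, for convex $\Omega$ and for $\beta$ whose tangential gradient is dominated by the principal curvatures of $\pOmega$. Eto and Jang \cite{EJ26} removed both restrictions.

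The two proofs have the same structure. A gradient bound for $w_E^\alpha$, uniform in $E$, shows that $T_{h,\alpha}$ commutes with decreasing intersections of closed sets. This gives the identity
\begin{equation}\label{eq:identity}
\{S_{h,\alpha}u\ge\lambda\}=T_{h,\alpha}(\{u\ge\lambda\}).
\end{equation}
Then $w_E^\alpha$ is expanded in $h$, with translating solitons as barriers, when $E$ is a superlevel set of a test function. The expansion and \eqref{eq:identity} provide the consistency condition of Barles and Souganidis \cite{BS91}. Most of the work in \cite{EJ26} goes into the gradient bound, which is proved for a regularized problem by Bernstein's method with two correctors. The soliton argument is taken over from \cite{EG25}.

\subsection{The statement of the main result}

Our purpose is to give a simpler proof of the following theorem, which is \cite[Theorem 1.2]{EJ26}. The functions $\beta^h$ are smooth there; continuity is enough for us.

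\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a smooth bounded domain, let $\beta$ be a Lipschitz function on $\pOmega$ with $\|\beta\|_\infty<1$, and let $u_0\in C(\cOmega)$. Suppose that $\beta^h\in C(\pOmega)$ and $\beta^h\to-\beta$ uniformly as $h\to0$. Then
\[
u^h(\cdot,t):=(S_{h,\beta^h})^{\lfloor t/h\rfloor}u_0
\]
converges, uniformly on compact subsets of $\cOmega\times[0,T)$, to the unique viscosity solution of \eqref{eq:level-set}.
\end{theorem}

The proof is based on three observations.

First, \eqref{eq:identity} is not needed. We enclose $u^h$ between two semicontinuous schemes, and for these we use only the inclusions \eqref{eq:inclusions} below, which follow from monotonicity. This removes the gradient bound from the argument.

Second, no expansion of $w_E^\alpha$ is needed. Suppose that a test function $\varphi$ with nonzero gradient touches the discrete solution from above. At a boundary point we may assume $\nabla\varphi\cdot\nu_\Omega+\beta|\nabla\varphi|>0$. The field $Z=\nabla\varphi/|\nabla\varphi|$ then satisfies $Z\cdot\nu_\Omega\ge\beta^h$ nearby. This is the sign that lets us discard the boundary term when we integrate by parts against $Z$, so the test function itself serves as the barrier.

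Third, the geodesic distance matters only when a level set retreats in a direction that leaves $\Omega$. A standard perturbation of the test function shows that this case does not occur.

Besides the solvability of \eqref{eq:mms} and textbook facts on $BV$ functions, we use one outside result: the comparison principle for the limit problem \eqref{eq:level-set}, which is also used in \cite{EG25,EJ26}. We neither use nor reprove the Lipschitz estimate of \cite{EJ26}, which is of independent interest.

\subsection{Literature}

Minimizing movements for mean curvature flow go back to Almgren--Taylor--Wang \cite{ATW93} and Luckhaus--Sturzenhecker \cite{LS95}. Without a container, convergence to the level-set flow is due to Chambolle \cite{Cha04}, and the function operator \eqref{eq:def-S} was used by Eto--Giga--Ishii \cite{EGI12}. For droplets in a half-space, Bellettini--Kholmatov \cite{BK18} constructed minimizing movements and proved comparison results for them, and Kholmatov \cite{Kho24} proved consistency with the smooth flow in $\R^3$.

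The works closest to ours in method are those of Chambolle--Morini--Ponsiglione \cite{CMP15} and Chambolle--De Gennaro--Morini \cite{CDM24}, both set in the whole space. From them we take the idea of touching the discrete solution with a test function and using minimality near the contact point. Upper and lower semicontinuous discrete solutions, and their relaxed limits, appear in \cite{CDM24}. Those papers work with minimizing sets. We work with the function $w_E^\alpha$, and need no density estimates. Comparing solutions of Chambolle's problem with explicit functions by means of vector fields is also a familiar technique; see \cite{CC06,CN07}. The perturbation of a test function by a concave function of the distance to $\pOmega$ is a classical device for viscosity boundary conditions; compare \cite[Sections 2 and 7]{CIL92}. What we add is the localization of these arguments up to the wall for the capillary energy, and the treatment of the geodesic distance there.

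\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and the order properties of the scheme. In Section~\ref{sec:local} we prove the local comparison lemma and deduce two estimates from it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:convergence}.

\section{Preliminaries}\label{sec:prelim}

Balls $B_r(x)$ are open and Euclidean. For functions defined on $\cOmega$, local maxima and suprema over balls are understood relative to $\cOmega$.

\subsection{Geodesic distance}

Let $\dist_\Omega(x,y)$ be the infimum of the lengths of Lipschitz paths joining $x$ to $y$ in $\cOmega$. Since $\Omega$ is a smooth bounded domain,
\[
|x-y|\le\dist_\Omega(x,y)\le C_\Omega|x-y|,
\]
with equality on the left if the segment $[x,y]$ lies in $\cOmega$.

\begin{defn}[Geodesic signed distance]
For $E\subset\cOmega$, we set
\[
d_{\Omega,E}:=\dist_\Omega(\cdot,E)-\dist_\Omega(\cdot,\Omega\setminus E)\qquad\text{on }\cOmega.
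\]
\end{defn}

In $\Omega$ this is the function used in \cite{EJ26}. It is identically $+\infty$ if $E=\emptyset$ and identically $-\infty$ if $E\supset\Omega$. In these two cases we put $w_E^\alpha:=d_{\Omega,E}$, in agreement with the convention after \eqref{eq:def-S}. In all other cases $d_{\Omega,E}$ is continuous on $\cOmega$.

\begin{lemma}\label{lem:distance}
Let $E,E'\subset\cOmega$ and $x\in\cOmega$.
\begin{enumerate}[label=(\roman*)]
\item If $E\subset E'$, then $d_{\Omega,E'}\le d_{\Omega,E}$. If $E\cup E'=\cOmega$, then $d_{\Omega,E'}\le-d_{\Omega,E}$.
\item If $s>0$ and $d_{\Omega,E}(x)<s$, then $E$ meets $B_s(x)$.
\item If $y\in\Omega$, $[x,y]\subset\cOmega$ and $d_{\Omega,E}(x)<-|x-y|$, then $y\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part of (i) is clear, and the second follows from $\Omega\setminus E\subset E'$ and $\Omega\setminus E'\subset E$. If $E$ misses $B_s(x)$, then $\dist_\Omega(x,E)\ge s$ and $\dist_\Omega(x,\Omega\setminus E)=0$, which proves (ii). In (iii) we have $\dist_\Omega(x,\Omega\setminus E)>|x-y|=\dist_\Omega(x,y)$.
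\end{proof}

\subsection{Viscosity solutions}

We write $B(x,p):=p\cdot\nu_\Omega(x)+\beta(x)|p|$ and, where $\nabla\varphi\ne0$,
\begin{equation}\label{eq:H}
H_\varphi:=\dv\frac{\nabla\varphi}{|\nabla\varphi|}
=\frac1{|\nabla\varphi|}\operatorname{tr}\Bigl[\Bigl(I-\frac{\nabla\varphi\otimes\nabla\varphi}{|\nabla\varphi|^2}\Bigr)\nabla^2\varphi\Bigr].
\end{equation}

\begin{defn}[Viscosity solutions]\label{defn:viscosity}
Let $u$ be bounded and upper semicontinuous on $\cOmega\times[0,T)$. We say that $\varphi\in C^2(\R^{d+1})$ \emph{tests} $u$ at $(\hat x,\hat t)\in\cOmega\times(0,T)$ if $u-\varphi$ has a local maximum there and
\[
\text{either}\quad\hat x\in\Omega,\qquad\text{or}\quad\hat x\in\pOmega\ \text{ and }\ B(\hat x,\nabla\varphi(\hat x,\hat t))>0.
\]
The function $u$ is a \emph{subsolution} if every such $\varphi$ satisfies, at $(\hat x,\hat t)$,
\begin{alignat}{2}
\varphi_t&\le|\nabla\varphi|H_\varphi&\qquad&\text{if }\nabla\varphi\ne0,\label{eq:regular}\\
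\varphi_t&\le0&&\text{if }\nabla\varphi=0\text{ and }\nabla^2\varphi=O.\label{eq:singular}
\end{alignat}
It is a \emph{supersolution} if $-u$ is a subsolution for $-\beta$ in place of $\beta$. A \emph{solution} of \eqref{eq:level-set} is a sub- and supersolution with $u(\cdot,0)=u_0$.
\end{defn}

\begin{remark}
These are the inequalities used in \cite{EG25}. They cover the compatible test functions of \cite{EJ26}, whose Hessian vanishes wherever the gradient does. They are also equivalent to the usual formulation with semicontinuous envelopes of the operator. Indeed, the formulations differ only where $\nabla\varphi=0$. At interior points the equivalence is \cite[Proposition 2.2]{BG95}, and at boundary points there is nothing to check because $B(x,0)=0$.
\end{remark}

The next result is a case of a theorem of Barles \cite[Theorem 3.1]{Bar99}; see \cite[Theorem 2.2]{EG25} for the verification of its hypotheses for \eqref{eq:level-set}.

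\begin{proposition}[Comparison principle]\label{prop:comparison}
Let $\Omega$, $\beta$ and $u_0$ be as in Theorem~\ref{thm:main}. If $u$ is a subsolution, $v$ is a supersolution and $u(\cdot,0)\le u_0\le v(\cdot,0)$, then $u\le v$ on $\cOmega\times[0,T)$.
\end{proposition}

For a uniformly bounded family $f^h$, the relaxed limits are
\[
{\limsup}^*f^h(z):=\limsup_{h\to0,\ z'\to z}f^h(z'),\qquad{\liminf}_*f^h:=-{\limsup}^*(-f^h).
\]
They are upper and lower semicontinuous, respectively. If they coincide, then $f^h$ converges to their common value uniformly on compact sets.

\subsection{Set operator and function operator}

We use two standard facts on $BV$ functions; see \cite[Chapter 3]{AFP00}. The total variation on an open set $V$ is submodular:
\begin{equation}\label{eq:submodular}
|D(v\vee w)|(V)+|D(v\wedge w)|(V)\le|Dv|(V)+|Dw|(V).
\end{equation}
For $\xi\in BV(\Omega)$ and a Lipschitz field $Z$ on $\R^d$, the Gauss--Green formula reads
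\begin{equation}\label{eq:green}
-\int_\Omega Z\cdot D\xi=\int_\Omega\xi\dv Z\dL-\int_{\pOmega}(Z\cdot\nu_\Omega)\,\gamma\xi\dH.
\end{equation}
(The Lipschitz case follows from the $C^1$ case by mollification.)

Let $w$ solve \eqref{eq:mms}. Comparing $w$ with $w+s\xi$, using the convexity of $C_\alpha$ and letting $s\downarrow0$, we get
\begin{equation}\label{eq:VI}
\frac1h\int_\Omega(g-w)\xi\dL\le C_\alpha(w+\xi)-C_\alpha(w)\qquad\text{for all }\xi\in L^2(\Omega)\cap BV(\Omega).
\end{equation}

\begin{lemma}[Monotonicity]\label{lem:monotone}
If $w,w'$ solve \eqref{eq:mms} with data $g\ge g'$, then $w\ge w'$ a.e.
\end{lemma}
\begin{proof}
Put $\xi=(w'-w)_+$. Add \eqref{eq:VI} for $(w,\xi)$ and for $(w',-\xi)$. The boundary terms cancel. Since $w+\xi=w\vee w'$ and $w'-\xi=w\wedge w'$, \eqref{eq:submodular} gives $\int_\Omega\bigl((g-g')\xi+\xi^2\bigr)\dL\le0$. Hence $\xi=0$.
\end{proof}

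\begin{defn}[Outer operators]
We set $T^+_{h,\alpha}(E):=\{x\in\cOmega\mid(w_E^\alpha)_*(x)\le0\}$, and we define $S^+_{h,\alpha}$ by \eqref{eq:def-S} with $T^+_{h,\alpha}$ in place of $T_{h,\alpha}$.
\end{defn}

\begin{proposition}\label{prop:operators}
The operator $S^+_{h,\alpha}$ preserves order. For every bounded $u:\cOmega\to\R$, the function $S^+_{h,\alpha}u$ is upper semicontinuous, takes values in $[\inf u,\sup u]$, and satisfies
\begin{gather}
\{S^+_{h,\alpha}u>\lambda\}\subset T^+_{h,\alpha}(\{u\ge\lambda\})\subset\{S^+_{h,\alpha}u\ge\lambda\}\qquad(\lambda\in\R),\label{eq:inclusions}\\
-S^+_{h,-\alpha}(-u)\le S_{h,\alpha}u\le S^+_{h,\alpha}u.\label{eq:sandwich}
\end{gather}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:distance}(i) and~\ref{lem:monotone}, $T^+_{h,\alpha}$ preserves inclusions. It also fixes $\emptyset$ and $\cOmega$. This gives order preservation, the bounds and \eqref{eq:inclusions}. Each set $T^+_{h,\alpha}(E)$ is closed, because $(w_E^\alpha)_*$ is lower semicontinuous. Hence $\{S^+_{h,\alpha}u\ge\lambda\}=\bigcap_{\mu<\lambda}T^+_{h,\alpha}(\{u\ge\mu\})$ is closed.

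The second inequality in \eqref{eq:sandwich} follows from $T_{h,\alpha}(E)\subset T^+_{h,\alpha}(E)$. For the first, let $\lambda>S_{h,\alpha}u(x)$, $E=\{u\ge\lambda\}$ and $E'=\{-u\ge-\lambda\}$. Then $w_E^\alpha(x)>0$. The function $-w_E^\alpha$ is the minimizer for the coefficient $-\alpha$ and the datum $-d_{\Omega,E}\ge d_{\Omega,E'}$. So $w_{E'}^{-\alpha}\le-w_E^\alpha$ a.e.; this is trivial if one of the data is infinite. Therefore $(w_{E'}^{-\alpha})_*(x)\le-(w_E^\alpha)^*(x)<0$, and $S^+_{h,-\alpha}(-u)(x)\ge-\lambda$.
\end{proof}

\section{Local comparison estimates for the approximate solutions}\label{sec:local}

In this section $h$ and $\alpha$ are fixed, $T^+=T^+_{h,\alpha}$, $S^+=S^+_{h,\alpha}$, and $u$ is any bounded function on $\cOmega$. We prove two estimates. The first is a one-sided, discrete form of the law of motion.

\begin{proposition}[Contact points]\label{prop:contact}
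Let $\varphi\in C^2(\R^d)$, and let $S^+u-\varphi$ have a local maximum at $x\in\cOmega$ with $\nabla\varphi(x)\ne0$. If $x\in\pOmega$, assume that $\nabla\varphi\cdot\nu_\Omega>\alpha|\nabla\varphi|$ at $x$. Then
\[
d_{\Omega,\{u\ge\lambda\}}(x)\le hH_\varphi(x)\qquad\text{for every }\lambda<S^+u(x).
\]
\end{proposition}

The second limits the speed at which a superlevel set can enter a ball.

\begin{proposition}[Balls]\label{prop:ball}
Let $y\in\Omega$ and $0<r<R$, and assume that
\begin{equation}\label{eq:ball-condition}
(x-y)\cdot\nu_\Omega(x)\ge R\|\alpha\|_\infty\qquad\text{for all }x\in B_R(y)\cap\pOmega.
\end{equation}
Then, for every integer $n\ge0$ with $nh<r(R-r)/d$,
\[
\sup_{B_r(y)}(S^+)^nu\le\sup_{B_R(y)}u.
\]
\end{proposition}

Both follow by comparing the minimizer with calibrated functions.

\begin{defn}[Calibration]
Let $U\subset\R^d$ be a ball and let $\psi$ be Lipschitz on $\overline U$. A Lipschitz field $Z:\overline U\to\R^d$ \emph{calibrates} $\psi$ in $U$ if
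\[
|Z|\le1,\qquad Z\cdot\nabla\psi=|\nabla\psi|\ \text{ a.e.\ in }U,\qquad Z\cdot\nu_\Omega\ge\alpha\ \text{ on }U\cap\pOmega.
\]
\end{defn}

\begin{lemma}[Local comparison]\label{lem:local}
Let $w$ solve \eqref{eq:mms}, and let $Z$ calibrate $-v$ in a ball $U$. If
\[
v+h\dv Z\le g\ \text{ a.e.\ in }U\cap\Omega\qquad\text{and}\qquad v<w_*\ \text{ on }\partial U\cap\cOmega,
\]
then $v\le w_*$ on $U\cap\cOmega$.
\end{lemma}
\begin{proof}
Put $V=U\cap\Omega$. Let $\xi=(v-w)_+$ in $V$ and $\xi=0$ in $\Omega\setminus U$. By the condition on $\partial U$, the function $\xi$ vanishes a.e.\ outside a compact subset of $U$. Thus $\xi\in L^2(\Omega)\cap BV(\Omega)$, and $D\xi$ and $\gamma\xi$ are supported in $U$. In $V$ we have $w+\xi=v\vee w$ and $v-\xi=v\wedge w$. By \eqref{eq:submodular} and the properties of $Z$,
\begin{align*}
|D(w+\xi)|(\Omega)-|Dw|(\Omega)&\le|Dv|(V)-|D(v-\xi)|(V)\\
&\le-\int_VZ\cdot Dv+\int_VZ\cdot D(v-\xi)=-\int_VZ\cdot D\xi.
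\end{align*}
We insert this in \eqref{eq:VI} and apply \eqref{eq:green} to a Lipschitz extension of $Z$. Since $\gamma\xi\ge0$,
\begin{align*}
\frac1h\int_V(g-w)\xi\dL&\le\int_V\xi\dv Z\dL+\int_{U\cap\pOmega}(\alpha-Z\cdot\nu_\Omega)\,\gamma\xi\dH\\
&\le\frac1h\int_V(g-v)\xi\dL.
\end{align*}
This says that $\int_V\xi^2\dL\le0$. So $v\le w$ a.e.\ in $V$, and the claim follows from the continuity of $v$.
\end{proof}

Taking $v$ very steep turns this into a statement about the set $T^+(E)$ alone.

\begin{lemma}\label{lem:sets}
Let $Z$ calibrate $\psi\ge0$ in a ball $U$, and let $\dv Z\le k$ a.e.\ in $U$ for some $k\in\R$. Put $K=\{x\in\overline U\cap\cOmega\mid\psi(x)=0\}$. If $T^+(E)$ meets $K$ but not $K\cap\partial U$, then $d_{\Omega,E}\le hk$ at some point of $\overline U\cap\cOmega$.
\end{lemma}
\begin{proof}
The hypothesis forces $E\ne\emptyset$, and the claim is trivial if $E\supset\Omega$. So we may assume that $g=d_{\Omega,E}$ is continuous. Let $w=w_E^\alpha$.

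We first note that $w_*$ is bounded below. Indeed, a Lipschitz extension $N$ of $\nu_\Omega$ with $|N|\le1$ calibrates every constant in a ball containing $\cOmega$. Lemma~\ref{lem:local} then gives $w_*\ge\min g-h\|\dv N\|_\infty$.

For $j\in\mathbb N$, put $v_j=1/j-j\psi$. The compact sets $\{x\in\partial U\cap\cOmega\mid w_*(x)\le v_j(x)\}$ decrease with $j$. By the lower bound, their intersection is $T^+(E)\cap K\cap\partial U=\emptyset$. Hence $v_j<w_*$ on $\partial U\cap\cOmega$ for large $j$.

Suppose that $g>hk$ on $\overline U\cap\cOmega$. Then $v_j+h\dv Z\le1/j+hk\le g$ a.e.\ in $U\cap\Omega$ for large $j$. Since $Z$ calibrates $-v_j$, Lemma~\ref{lem:local} yields $w_*\ge1/j$ on $K\cap U$. This is impossible, because $T^+(E)$ meets $K\cap U$.
\end{proof}

It remains to choose the two fields.

\begin{proof}[Proof of Proposition~\ref{prop:contact}]
Replace $\varphi$ by $\varphi+|\cdot-x|^4$, which does not change its first and second derivatives at $x$. For small $r$, the field $Z=\nabla\varphi/|\nabla\varphi|$ calibrates $\psi=(\varphi-\varphi(x))_+$ in $U=B_r(x)$. With $K$ as in Lemma~\ref{lem:sets}, the local maximum gives
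\[
S^+u\le S^+u(x)-r^4\qquad\text{on }K\cap\partial U.
\]
Choose $\mu$ with $\max\{\lambda,S^+u(x)-r^4\}<\mu<S^+u(x)$. By \eqref{eq:inclusions}, the set $T^+(\{u\ge\mu\})$ contains $x\in K$ and misses $K\cap\partial U$. By Lemmas~\ref{lem:distance}(i) and~\ref{lem:sets},
\[
d_{\Omega,\{u\ge\lambda\}}\le d_{\Omega,\{u\ge\mu\}}\le h\max_{\overline U}H_\varphi
\]
at some point of $\overline U\cap\cOmega$. The function on the left is continuous or identically $-\infty$, so we can let $r\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
Let $n\ge1$ and $\delta=(R-r)/n$. Since $\delta>hd/r$, we can fix $\varepsilon>0$ with $hd/r<\delta-\varepsilon$. Let $s\in[r,R-\delta]$. By \eqref{eq:ball-condition},
\[
Z(x)=\frac{x-y}{\max\{s,|x-y|\}}\qquad\text{calibrates}\qquad\psi(x)=(|x-y|-s)_+
\]
in $U=B_{s+\varepsilon}(y)\subset B_R(y)$. Moreover, $\dv Z\le d/r$ a.e., and $\psi>0$ on $\partial U$.

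If $\lambda<\sup_{B_s(y)}S^+u$, then $T^+(\{u\ge\lambda\})$ meets $B_s(y)$ by \eqref{eq:inclusions}. Lemma~\ref{lem:sets} gives a point of $\overline U\cap\cOmega$ at which $d_{\Omega,\{u\ge\lambda\}}<\delta-\varepsilon$. By Lemma~\ref{lem:distance}(ii), the set $\{u\ge\lambda\}$ meets $B_{s+\delta}(y)$. Hence $\sup_{B_s(y)}S^+u\le\sup_{B_{s+\delta}(y)}u$ for every bounded $u$. Applying this $n$ times finishes the proof.
\end{proof}

\section{Convergence result}\label{sec:convergence}

We now work under the hypotheses of Theorem~\ref{thm:main}. Fix $b\in(\|\beta\|_\infty,1)$ and take $h$ so small that $\|\beta^h\|_\infty\le b$. Set
\[
u^h_+(\cdot,t):=(S^+_{h,\beta^h})^{\lfloor t/h\rfloor}u_0,\qquad\overline u:={\limsup}^*u^h_+.
\]
By Proposition~\ref{prop:operators}, $u^h_+$ is upper semicontinuous in $x$ and $|u^h_+|\le\|u_0\|_\infty$.

\begin{lemma}[Initial condition]\label{lem:initial}
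We have $\overline u(\cdot,0)\le u_0$ on $\cOmega$.
\end{lemma}
\begin{proof}
Let $x_0\in\cOmega$. For every small $\sigma>0$ there is a ball $B_\sigma(y)\subset\Omega$ whose closure contains $x_0$. At any point $x\in\pOmega\cap\overline{B_\sigma(y)}$ the ball is tangent to $\pOmega$, so $(x-y)\cdot\nu_\Omega(x)=\sigma>b\sigma$. By compactness, there is $R\in(\sigma,2\sigma)$ such that $(x-y)\cdot\nu_\Omega(x)\ge bR$ on $\pOmega\cap B_R(y)$. Fix $r\in(\sigma,R)$. Proposition~\ref{prop:ball} gives
\[
\sup_{B_r(y)}u^h_+(\cdot,t)\le\sup_{B_R(y)}u_0\qquad\text{for }0\le t<r(R-r)/d.
\]
Since $x_0\in B_r(y)$, we obtain $\overline u(x_0,0)\le\sup_{B_{3\sigma}(x_0)}u_0$. Let $\sigma\downarrow0$.
\end{proof}

\begin{lemma}[Vanishing gradient]\label{lem:singular}
If $\varphi$ tests $\overline u$ at $(\hat x,\hat t)$, then \eqref{eq:singular} holds.
\end{lemma}
\begin{proof}
Suppose that $\nabla\varphi$ and $\nabla^2\varphi$ vanish at $(\hat x,\hat t)$. Since $B(\cdot,0)=0$, we have $\hat x\in\Omega$. Let $r$ be small, so that $B_{2r}(\hat x)\subset\Omega$ and $\tau:=r^2/(2d)<\hat t$. Proposition~\ref{prop:ball}, with $R=2r$ and $n=\lfloor\tau/h\rfloor$, gives
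\[
\sup_{B_r(\hat x)}u^h_+(\cdot,t)\le\sup_{B_{2r}(\hat x)}u^h_+(\cdot,t-nh)\qquad\text{for }t\ge\tau.
\]
In the limit, $\overline u(\hat x,\hat t)\le\max_{\overline{B_{2r}(\hat x)}}\overline u(\cdot,\hat t-\tau)$. By the local maximum property and Taylor's formula,
\[
0\le\max_{\overline{B_{2r}(\hat x)}}\varphi(\cdot,\hat t-\tau)-\varphi(\hat x,\hat t)=-\frac{r^2}{2d}\,\varphi_t(\hat x,\hat t)+o(r^2)\qquad\text{as }r\downarrow0.
\]
Hence $\varphi_t(\hat x,\hat t)\le0$.
\end{proof}

\begin{lemma}[Nonvanishing gradient]\label{lem:regular}
If $\varphi$ tests $\overline u$ at $(\hat x,\hat t)$, then \eqref{eq:regular} holds.
\end{lemma}
\begin{proof}
Let $a$, $p\ne0$ and $H$ be the values of $\varphi_t$, $\nabla\varphi$ and $H_\varphi$ at $(\hat x,\hat t)$. If $\hat x\in\pOmega$, write $\nu=\nu_\Omega(\hat x)$. We have to show that $a\le H|p|$.

\medskip
\textbf{Step 1. Discrete contact points.}
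After adding $|x-\hat x|^4+|t-\hat t|^2$ to $\varphi$, we may assume that $(\hat x,\hat t)$ is the only maximum point of $\overline u-\varphi$ in a compact neighborhood $Q\subset\cOmega\times(0,T)$. Choose a sequence $h\to0$ and points $(z_h,s_h)\to(\hat x,\hat t)$ with $u^h_+(z_h,s_h)\to\overline u(\hat x,\hat t)$. We may take $s_h\in h\mathbb N$, since $u^h_+$ is piecewise constant in time.

By upper semicontinuity, $u^h_+-\varphi$ attains its maximum over $Q\cap(\cOmega\times h\mathbb N)$ at some $(x_h,t_h)$. Comparison with $(z_h,s_h)$ shows that every cluster point of $(x_h,t_h)$ maximizes $\overline u-\varphi$ in $Q$. Thus $(x_h,t_h)\to(\hat x,\hat t)$.

If $\hat x\in\pOmega$, then $B(\hat x,p)>0$ and $\beta^h\to-\beta$. Therefore $\nabla\varphi\cdot\nu_\Omega>\beta^h|\nabla\varphi|$ at $(x_h,t_h)$ whenever $h$ is small and $x_h\in\pOmega$. So in all cases Proposition~\ref{prop:contact} applies at $x_h$, to $u^h_+(\cdot,t_h-h)$ and $\varphi(\cdot,t_h)$. Fix any $k>H$. For small $h$ we obtain
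\begin{equation}\label{eq:discrete-law}
d_{\Omega,E_h}(x_h)<hk,\qquad\text{where }E_h:=\{u^h_+(\cdot,t_h-h)\ge u^h_+(x_h,t_h)-h^2\}.
\end{equation}
Suppose that $y_h\in E_h$ and $|y_h-x_h|\le h|k|$. The maximality of $(x_h,t_h)$ gives
\[
\varphi(x_h,t_h)-\varphi(y_h,t_h-h)\le u^h_+(x_h,t_h)-u^h_+(y_h,t_h-h)\le h^2,
\]
and hence
\begin{equation}\label{eq:speed}
a\le p\cdot\frac{y_h-x_h}{h}+o(1).
\end{equation}

\medskip
\textbf{Step 2. The choice of $y_h$.}
Let $H\ge0$, so that $k>0$. By \eqref{eq:discrete-law} and Lemma~\ref{lem:distance}(ii), there is $y_h\in E_h$ with $|y_h-x_h|<hk$. Then \eqref{eq:speed} gives $a\le k|p|$, and we conclude by letting $k\downarrow H$.

Let $H<0$, and take $k\in(H,0)$. Let $e$ be a unit vector, with $e\cdot\nu>0$ if $\hat x\in\pOmega$, and put $y_h=x_h+hke$. For small $h$ we have $y_h\in\Omega$ and $[x_h,y_h]\subset\cOmega$, because either $\hat x\in\Omega$ or $ke$ points strictly inward at $\hat x$. By \eqref{eq:discrete-law} and Lemma~\ref{lem:distance}(iii), $y_h\in E_h$. So \eqref{eq:speed} gives $a\le k\,p\cdot e$. Letting $k\downarrow H$ and using continuity in $e$, we have shown that
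\begin{equation}\label{eq:directional}
H<0\quad\Longrightarrow\quad a\le H\,p\cdot e
\end{equation}
for every unit vector $e$, subject only to $e\cdot\nu\ge0$ if $\hat x\in\pOmega$. The choice $e=p/|p|$ finishes the proof, unless $\hat x\in\pOmega$ and $p\cdot\nu<0$.

\medskip
\textbf{Step 3. The remaining case does not occur.}
Suppose that $\hat x\in\pOmega$ and $p\cdot\nu<0$. From $B(\hat x,p)>0$ we get $|p\cdot\nu|<\beta(\hat x)|p|<|p|$. So the tangential part $p':=p-(p\cdot\nu)\nu$ is not zero. Fix $\delta>0$ so small that $\tilde p:=p-\delta\nu$ satisfies $B(\hat x,\tilde p)>0$.

Let $\rho\in C^2(\R^d)$ agree near $\pOmega$ with the signed distance to $\pOmega$ that is positive in $\Omega$. For $M>0$, put
\[
\varphi_M:=\varphi+\delta\rho-M\rho^2.
\]
We have $\varphi_M\ge\varphi$ for $x\in\cOmega$ near $\hat x$, with equality at $\hat x$. At $(\hat x,\hat t)$ the time derivative of $\varphi_M$ is $a$ and its gradient is $\tilde p\ne0$. Thus $\varphi_M$ tests $\overline u$ at $(\hat x,\hat t)$. By \eqref{eq:H}, at this point
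\[
H_{\varphi_M}=H_{\varphi+\delta\rho}-2M\frac{|p'|^2}{|\tilde p|^3}\longrightarrow-\infty\qquad\text{as }M\to\infty.
\]
For large $M$ we apply \eqref{eq:directional} to $\varphi_M$ with $e=p'/|p'|$, and find $a\le|p'|\,H_{\varphi_M}(\hat x,\hat t)$. Letting $M\to\infty$ gives a contradiction.
\end{proof}

The theorem now follows by symmetry and comparison.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Lemmas~\ref{lem:initial}--\ref{lem:regular}, $\overline u$ is a subsolution with $\overline u(\cdot,0)\le u_0$. Define
\[
u^h_-(\cdot,t):=-(S^+_{h,-\beta^h})^{\lfloor t/h\rfloor}(-u_0),\qquad\underline u:={\liminf}_*u^h_-.
\]
The same lemmas, applied to the data $(-\beta,-\beta^h,-u_0)$, show that $\underline u$ is a supersolution with $\underline u(\cdot,0)\ge u_0$. Proposition~\ref{prop:comparison} gives $\overline u\le\underline u$.

On the other hand, \eqref{eq:sandwich} and order preservation give $u^h_-\le u^h\le u^h_+$, by induction on the number of steps. Therefore
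\[
\overline u\le\underline u\le{\liminf}_*u^h\le{\limsup}^*u^h\le\overline u\qquad\text{on }\cOmega\times[0,T).
\]
All these functions coincide. Their common value is a continuous solution of \eqref{eq:level-set}, and it is the only solution by Proposition~\ref{prop:comparison}. Since the two relaxed limits of $u^h$ agree, $u^h$ converges to it uniformly on compact subsets of $\cOmega\times[0,T)$.
\end{proof}

\begin{remark}
The Lipschitz continuity of $\beta$ enters only through Proposition~\ref{prop:comparison}. Lemmas~\ref{lem:initial}--\ref{lem:regular} hold for every continuous $\beta$ with $\|\beta\|_\infty<1$.
\end{remark}

\end{document}
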